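\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Pri}{\mathbf P}
\newcommand{\f}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\inv}{^{-1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\str}[1]{\langle #1 \rangle}
\newcommand{\GG}[1]{\Gamma_{\!A}(#1)}
\newcommand{\LL}[1]{\Lambda_{\!A}(#1)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\cf}{cf}

\numberwithin{equation}{section}

\title[Congruence subgroups via $3\times3$ matrices]
{Congruence subgroups in infinite rank\\ via $3\times 3$ matrices}
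\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{20K30 (primary), 20H05, 20F28 (secondary)}

\begin{document}

\begin{abstract}
Let $A$ be a free abelian group of infinite rank. We give a short
self-contained proof of Tolstykh's theorems on the normal generators,
the principal congruence subgroups, the ladder relation and the maximal
normal subgroups of $\Aut(A)$. We show that every automorphism is
conjugate to a $3\times 3$ block matrix with a zero corner, and then
derive all the theorems by elementary matrix operations.
\end{abstract}

\maketitle

\section*{Introduction}

The normal subgroups of $\mathrm{SL}_n(\Z)$, $n\ge 3$, are governed by
congruences. Brenner \cite{Brenner} proved the \emph{ladder relation}:
for a suitable $m$, a normal subgroup contains the transvection
$t_{12}(m)$ and consists of matrices that are scalar modulo $m$.
Mennicke \cite{Mennicke} and Bass, Lazard and Serre \cite{BLS} showed
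that the conjugates of $t_{12}(m)$ generate the whole principal
congruence subgroup of level $m$.

In infinite rank, Rosenberg \cite{Rosenberg} studied the normal
subgroups of the general linear group of a vector space, and Maxwell
\cite{Maxwell} placed those of a free module over a commutative ring
in congruence layers. Burns and Farouqi \cite{BurnsFa} found, for each
prime, a maximal normal subgroup of the automorphism group of a free
abelian group of countable rank. The analogues of the classical results
for free abelian groups of arbitrary infinite rank are due to Tolstykh
\cite{T}. Our aim is to prove them more simply.

Let $A$ be a free abelian group of infinite rank $\vk$, and let
$\Gamma=\Aut(A)$. A direct summand of $A$ is \emph{large} if its corank
is less than $\vk$, and \emph{moietous} if its rank and corank are both
$\vk$. For $m\in\N=\{0,1,2,\dots\}$, let $\GG m$ be the group of
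automorphisms that are congruent to the identity modulo $m$. Let $\LL m$
be the group of those $\f\in\Gamma$ for which
$$
\f a\equiv ka \pmod{mA}\qquad (a\in L)
$$
for some integer $k$ and some large summand $L$. The elements of $\LL 0$
are the \emph{almost-radiations}. The role of $t_{12}(1)$ is played by
the automorphism $\tau$ given on a basis $(x_i,y_i: i\in I)$ of $A$ by
$$
\tau x_i=x_i+y_i,\qquad \tau y_i=y_i .
$$

We prove the following results of \cite{T}, with no additional
hypotheses.
\begin{itemize}
\item The normal closure of $\tau^m$ is $\GG m$
(Theorem \ref{congruence}; \cite[Prop.~3.1, 3.5]{T}).
\item An automorphism $\f$ normally generates $\Gamma$ exactly when
$W\oplus\f W$ is a direct summand for some moietous $W$
(Theorem \ref{generators}; \cite[Th.~1.4]{T}).
\item The ladder relation $\GG m\le N\le\LL m$ holds if $N$ is the normal
closure of a finite set and $m$ is the greatest number with $N\le\LL m$.
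If $\vk$ has uncountable cofinality, it holds for every normal subgroup
$N$, with a suitable $m$ (Theorem \ref{ladder}; \cite[Prop.~3.7]{T}).
\item The maximal normal subgroups of $\Gamma$ correspond to the primes
if $\vk$ has uncountable cofinality, and to the ultrafilters on the set
of primes otherwise (Theorem \ref{maximal}; \cite[Th.~2.10]{T}).
\end{itemize}

The only earlier proof known to us is that of \cite{T}. It treats normal
generators of $\Gamma$, maximal normal subgroups and congruence subgroups
by separate constructions. It also relies on the normal structure of
infinite symmetric groups, on normal generation of $\Gamma$ by
involutions \cite{ToBerg}, on an adaptation of a proof of Burns and Pi
\cite{BurnsPi}, on Wans's theorem on sums of three automorphisms, and on
\cite{Rosenberg} together with a lifting theorem. We use none of these.
Our prerequisites are Zorn's lemma and the fact that subgroups of free
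abelian groups are free.

The plan is as follows. Section 1 gives one normal form, valid for all
automorphisms. In Section 2 we write $\Gamma=\mathrm{GL}_3(R)$, where
$R\cong\End(A)$. The normal form is then a matrix with a zero corner.
This zero is used twice: to extract a transvection from a normal
subgroup, and to reduce an element of $\GG m$ to block diagonal form.
Section 3 obtains the ladder relation by taking greatest common divisors,
and Section 4 deduces the list of maximal normal subgroups.

Several ingredients are borrowed. The normal form extends
\cite[Lemma~2.2]{T}, and the extremal choice in its proof comes from
\cite[Prop.~1.3]{T}. Lemma \ref{test} is a variant of
\cite[Lemma~2.6]{T}. The ultrafilters and the example in Section 4
follow \cite[\S2]{T}. The level ideal, Whitehead's identity and the
reduction of a column are standard in algebraic $K$-theory \cite{Bass},
and Lemma \ref{extract} is a version of the usual extraction of
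transvections; see \cite{SV,Preusser}. The infinite repetition in
Proposition \ref{level} is Eilenberg's swindle. It was applied to linear
groups in \cite{FW,MM}, and recently by Schneider \cite{Schneider} in
work on normal generation over regular self-injective rings, a class
that does not include $\End(A)$.

\section{Adapted bases}

Throughout, $I$ is a set of cardinality $\vk$, and \emph{almost all}
$i\in I$ means all but fewer than $\vk$. A subset or element of $A$ is
\emph{unimodular} if it can be included in a basis. We write $\nc$ for
normal closure in $\Gamma$. Every integer divides $0$, and congruence
modulo $0$ is equality.

If $L$ and $L'$ are large summands, then $A/(L\cap L')$ embeds in
$A/L\oplus A/L'$ and so is free of rank less than $\vk$. Hence $L\cap L'$
is a large summand. The integer $k$ in the definition of $\LL m$ is
necessarily a unit modulo $m$. It follows that $\LL m$ is a normal
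subgroup of $\Gamma$. Clearly $\GG 1=\LL 1=\Gamma$, and $\LL m\le\LL s$
whenever $s\mid m$.

\begin{Lem}\label{pair}
Let $\f\in\Gamma$ and let $T$ be a large summand of $A$. There are a
unimodular pair $\{x,y\}\subseteq T$ and numbers $k\in\Z$, $m\in\N$ such
that
$$
\f x=kx+my\quad\text{and}\quad \f\in\LL m .
$$
\end{Lem}

\begin{proof}
For a unimodular $x\in T\cap\f\inv T$, let $m(x)\in\N$ be the greatest
common divisor of the coordinates of the image of $\f x$ in the free
abelian group $T/\str x$. Choose $x$ so that $m(x)\Z$ is maximal among
the ideals arising in this way, and put $m=m(x)$. The image of $\f x$ is
$m$ times a unimodular element, so we can write
$$
T=\str x\oplus\str y\oplus T',\qquad \f x=kx+my .
$$
Let $t$ be any element of the large summand $T'\cap\f\inv T'$. Then
$x+t\in T\cap\f\inv T$, and
$$
T=\str{x+t}\oplus\str y\oplus T',\qquad
\f(x+t)=k(x+t)+my+(\f t-kt),
$$
with $\f t-kt\in T'$. So $m(x+t)$ is the greatest common divisor of $m$
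and the coordinates of $\f t-kt$. By the choice of $x$ it equals $m$.
Thus $\f t\equiv kt\pmod{mA}$, and $\f\in\LL m$.
\end{proof}

We shall consider automorphisms acting on a unimodular set
$\{x_i,y_i:i\in I\}$ by
\begin{equation}\label{form}
\f x_i=k_ix_i+m_iy_i\qquad(i\in I),
\end{equation}
where $k_i\in\Z$ and $m_i\in\N$. Split $I$ into two parts of cardinality
$\vk$, discard the pairs indexed by one part, and reindex. The remaining
pairs span a summand of corank $\vk$, so they extend to a basis
$(x_i,y_i,z_i:i\in I)$ of $A$. We call this \emph{thinning}.

\begin{Prop}\label{adapted}
Every $\f\in\Gamma$ has an \emph{adapted basis}, that is, a basis
$(x_i,y_i,z_i:i\in I)$ of $A$ such that \eqref{form} holds and
$\f\in\LL{m_i}$ for all $i\in I$.
\end{Prop}

\begin{proof}
Fix a basis of $A$. Call a finite subset of it \emph{good} if its span
contains a unimodular pair $\{x,y\}$ with $\f x=kx+my$ and $\f\in\LL m$
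for some $k,m$. By Zorn's lemma there is a maximal family of pairwise
disjoint good sets. If it had fewer than $\vk$ members, the unused basis
elements would span a large summand, and Lemma \ref{pair} would supply
one more. So it has $\vk$ members. The corresponding pairs have disjoint
supports, hence together form a unimodular set. Thinning gives the
required basis.
\end{proof}

\begin{Lem}\label{test}
If $\f$ satisfies \eqref{form} and $\f\in\LL s$, then $s\mid m_i$ for
almost all $i$.
\end{Lem}

\begin{proof}
Write $A=S\oplus L$, where $S$ has rank less than $\vk$ and $\f$ acts on
$L$ as multiplication by $k$ modulo $s$. Then
$$
(\f-k)A\subseteq(\f-k)S+sA .
$$
Extend $\{x_i,y_i:i\in I\}$ to a basis. The subgroup $(\f-k)S$ involves
fewer than $\vk$ elements of this basis. If $y_i$ is not one of them,
then $s$ divides the $y_i$-coordinate of $(\f-k)x_i$, which is $m_i$.
\end{proof}

In particular, $\tau^m\in\LL s$ if and only if $s\mid m$. So $\LL s$ is
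a proper subgroup for $s\ne1$.

\section{Normal generators}

Let $B$ be the free abelian group with basis $(b_i:i\in I)$, and let
$R=\End(B)$. We identify $A$ with the group $B^3$ of columns, so that
$\Gamma=\mathrm{GL}_3(R)$. Since $B$ is torsion-free, $\GG m$ consists of
the elements of $\Gamma$ congruent to the identity matrix modulo $mR$.
For a family of integers $(c_i)$, let $\delta(c_i)\in R$ be the
endomorphism $b_i\mapsto c_ib_i$. If \eqref{form} holds in a basis
$(x_i,y_i,z_i:i\in I)$, then
\begin{equation}\label{corner}
\f\ \text{ is conjugate to }\
\begin{pmatrix}
\delta(k_i)&*&*\\ \delta(m_i)&*&*\\ 0&*&*
\end{pmatrix}.
\end{equation}

For $\alpha\ne\beta$ and $r\in R$, let $t_{\alpha\beta}(r)$ be the matrix
obtained from the identity by putting $r$ in position $(\alpha,\beta)$.
The \emph{level} of a normal subgroup $N$ of $\Gamma$ is the additive
group
$$
J(N)=\{r\in R: t_{\alpha\beta}(r)\in N\}.
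$$
It does not depend on $(\alpha,\beta)$, because we may conjugate by
permutation matrices. It is a two-sided ideal, because
$[t_{12}(r),t_{23}(s)]=t_{13}(rs)$, where $[u,v]=uvu\inv v\inv$.

\begin{Lem}\label{extract}
Let $N$ be a normal subgroup of $\Gamma$. If $g\in N$ and $g_{31}=0$,
then $g_{21}\in J(N)$.
\end{Lem}

\begin{proof}
Put
$$
u=t_{12}(g_{32})\,t_{13}(g_{33}),\qquad v=t_{13}(g_{11})\,t_{23}(g_{21}).
$$
Since $g_{31}=0$, we have $u=1+Eg$ and $v=1+gE$, where $E$ is the matrix
unit in position $(1,3)$. Hence $gu=vg$, and $u$ and $v$ have the same
image in $\Gamma/N$. But $t_{12}(1)$ commutes with $u$, while
$[t_{12}(1),v]=t_{13}(g_{21})$. Therefore $t_{13}(g_{21})\in N$.
\end{proof}

\begin{Prop}\label{level}
Let $N$ be a normal subgroup of $\Gamma$ and let $m\in\N$. If
$m\in J(N)$, then $\GG m\le N$.
\end{Prop}

\begin{proof}
Since $J(N)$ is an ideal, $N$ contains every $t_{\alpha\beta}(r)$ with
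$r\in mR$.

\emph{Step 1.} Let $h\in\Aut(B)$ be congruent to $1$ modulo $m$, and put
$$
w(h)=t_{12}(h)\,t_{21}(-h\inv)\,t_{12}(h)=
\begin{pmatrix}0&h&0\\-h\inv&0&0\\0&0&1\end{pmatrix}.
$$
Comparing factors, we see that $w(h)$ and $w(1)$ have the same image in
$\Gamma/N$. So
$$
\diag(h,h\inv,1)=w(h)w(1)\inv\in N .
$$

\emph{Step 2.} With $h$ as before, form the direct sum of $\aleph_0$
copies of $h\oplus 1_B$. It acts on a group of rank $\vk$, so we may
regard it as an automorphism $H$ of $B$. It is congruent to $1$ modulo
$m$, and $H\oplus h$ is isomorphic to $H\oplus1_B$. Hence
$\diag(H,H\inv,h)$ is conjugate to $\diag(H,H\inv,1)$. By Step 1 both
lie in $N$, and so does their quotient $\diag(1,1,h)$. As
$B\oplus B\cong B$, it follows that $N$ contains every element of $\GG m$
of the form $1_B\oplus h'$ with $h'\in\Aut(B\oplus B)$.

\emph{Step 3.} Let $g\in\GG m$. We may conjugate $g$, and we may multiply
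it on either side by $t_{\alpha\beta}(r)$ with $r\in mR$. These
operations keep $g$ in $\GG m$ and do not affect whether $g\in N$.

By Proposition \ref{adapted} and \eqref{corner}, we may assume that the
first column of $g$ has entries $a,b,0$. Here $1-a$ and $b$ lie in $mR$.
The first row of $g\inv$ gives $a',b'\in R$ with $a'a+b'b=1$. We now
transform the first column as follows:
$$
\begin{pmatrix}a\\b\\0\end{pmatrix}\longrightarrow
\begin{pmatrix}a\\b\\1-a\end{pmatrix}\longrightarrow
\begin{pmatrix}1\\b\\1-a\end{pmatrix}\longrightarrow
\begin{pmatrix}1\\0\\0\end{pmatrix}.
$$
The first arrow is left multiplication by
$t_{31}((1-a)a')\,t_{32}((1-a)b')$. The second is the conjugation
$g\mapsto t_{13}(1)\,g\,t_{13}(-1)$, in which the right factor does not
change the first column. The third is left multiplication by
$t_{21}(-b)\,t_{31}(a-1)$.

The entries $g_{12},g_{13}$ of the resulting matrix lie in $mR$. Right
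multiplication by $t_{12}(-g_{12})\,t_{13}(-g_{13})$ clears them and
leaves a matrix $1_B\oplus h'$. This lies in $N$ by Step 2.
\end{proof}

\begin{Th}\label{congruence}
Let $m\in\N$. If $\f\in\Gamma$ satisfies \eqref{form} with $m_i=m$ for
all $i$, then $\GG m\le\nc(\f)$. In particular, $\nc(\tau^m)=\GG m$.
\end{Th}

\begin{proof}
After thinning, \eqref{corner} and Lemma \ref{extract} give
$m\in J(\nc(\f))$, and Proposition \ref{level} applies. For the last
assertion, note that $\tau^mx_i=x_i+my_i$ and $\tau^m\in\GG m$.
\end{proof}

\begin{Th}\label{generators}
For $\f\in\Gamma$ the following are equivalent:

{\rm (i)} $\nc(\f)=\Gamma$;

{\rm (ii)} $\f\notin\LL p$ for every prime $p$;

{\rm (iii)} $A=W\oplus\f W\oplus V$ for some moietous summand $W$ and
some subgroup $V$.
\end{Th}

\begin{proof}
(i) implies (ii) because each $\LL p$ is a proper normal subgroup.
If (ii) holds, then all $m_i$ in an adapted basis are equal to $1$, and
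(iii) holds with $W=\str{x_i:i\in I}$ and $V=\str{z_i:i\in I}$.
If (iii) holds, take a basis $(x_i)$ of $W$ and put $y_i=\f x_i$. Then
Theorem \ref{congruence} with $m=1$ gives (i).
\end{proof}

\section{The ladder relation}

For a normal subgroup $N$ of $\Gamma$, put
$$
D(N)=\{s\in\N: N\le\LL s\}.
$$

\begin{Prop}\label{finite}
Let $N=\nc(\f_1,\dots,\f_n)$. Suppose that $D(N)$ is finite or that
$\cf\vk>\aleph_0$. Then $D(N)$ is the set of divisors of some $m\in\N$,
and
$$
\GG m\le N\le\LL m .
$$
\end{Prop}

\begin{proof}
Choose an adapted basis for each $\f_r$, with coefficients
$(m_i^{(r)}:i\in I)$, and put
$$
d_i=\gcd(m_i^{(1)},\dots,m_i^{(n)}).
$$
Since $\f_r\in\LL{m_i^{(r)}}\le\LL{d_i}$ for all $r$, every $d_i$ belongs
to $D(N)$. By \eqref{corner} and Lemma \ref{extract}, the ideal $J(N)$
contains each $\delta(m_i^{(r)})$. B\'ezout's identity, applied in each
coordinate $i$, then gives $\delta(d_i)\in J(N)$.

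By Lemma \ref{test}, each $s\in D(N)$ divides $d_i$ for almost all $i$.
In both cases of the hypothesis $|D(N)|<\cf\vk$, so the exceptional sets
do not cover $I$. Hence some $m=d_j$ is divisible by every element of
$D(N)$. As $m\in D(N)$, the set $D(N)$ consists of the divisors of $m$.
In particular $m=c_id_i$ for suitable integers $c_i$. Thus
$m=\delta(c_i)\delta(d_i)\in J(N)$, and $\GG m\le N$ by Proposition
\ref{level}.
\end{proof}

\begin{Th}\label{ladder}
Let $N$ be a normal subgroup of $\Gamma$.

{\rm (i)} If $N$ is the normal closure of a finite set, and there is a
greatest natural number $m$ with $N\le\LL m$, then $\GG m\le N\le\LL m$.

{\rm (ii)} If $\cf\vk>\aleph_0$, then $\GG m\le N\le\LL m$ for some
$m\in\N$. Here $m\ge2$ unless $N=\Gamma$ or $N$ consists of
almost-radiations.
\end{Th}

\begin{proof}
(i) The set $D(N)$ is finite. The number given by Proposition
\ref{finite} is therefore nonzero and is the greatest element of $D(N)$.

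(ii) Let $J(N)\cap\Z=m\Z$ with $m\in\N$. Then $\GG m\le N$ by
Proposition \ref{level}. If $\f\in N$, then Proposition \ref{finite}
gives $l\in\N$ with $\GG l\le\nc(\f)\le\LL l$. So $t_{12}(l)\in N$,
whence $m\mid l$ and $\f\in\LL m$. Finally, $m=1$ gives $N=\Gamma$, and
$m=0$ gives $N\le\LL 0$.
\end{proof}

\section{Maximal normal subgroups}

Let $\Pri$ be the set of primes. For $\f\in\Gamma$ and an ultrafilter
$\cF$ on $\Pri$, put
$$
\nu(\f)=\{p\in\Pri:\f\in\LL p\},\qquad
\LL\cF=\{\f\in\Gamma:\nu(\f)\in\cF\}.
$$
The function $\nu$ is invariant under conjugation and inversion, and
$\nu(\f\psi)\supseteq\nu(\f)\cap\nu(\psi)$. So $\LL\cF$ is a normal
subgroup. It is proper because $\nu(\tau)=\varnothing$. The principal
ultrafilter at $p$ gives $\LL p$.

\begin{Lem}\label{ultra}
Every proper normal subgroup $N$ of $\Gamma$ is contained in some
$\LL\cF$.
\end{Lem}

\begin{proof}
Suppose that $\f_1,\dots,\f_n\in N$ and
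$\nu(\f_1)\cap\dots\cap\nu(\f_n)=\varnothing$. Then
$D(\nc(\f_1,\dots,\f_n))=\{1\}$, so $\Gamma=\GG1\le N$ by Proposition
\ref{finite}, a contradiction. Thus the sets $\nu(\f)$, $\f\in N$, have
the finite intersection property, and they lie in a common ultrafilter.
\end{proof}

\begin{Lem}\label{realize}
If $\cf\vk=\aleph_0$, then every $P\subseteq\Pri$ is equal to $\nu(\f)$
for some $\f\in\Gamma$.
\end{Lem}

\begin{proof}
Partition $I$ into sets $I_n$, $n\in\N$, of cardinality less than $\vk$.
Let $q_n$ be the product of the primes in $P$ not exceeding $n$. Define
$\f$ on a basis $(x_i,y_i:i\in I)$ by
$$
\f x_i=x_i+q_ny_i,\qquad \f y_i=y_i\qquad(i\in I_n).
$$
If $p\in P$, then $\f$ is the identity modulo $p$ on the large summand
spanned by the $x_i,y_i$ with $i\in\bigcup_{n\ge p}I_n$. If $p\notin P$,
then $p$ divides no $q_n$, and $\f\notin\LL p$ by Lemma \ref{test}.
\end{proof}

\begin{Th}\label{maximal}
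{\rm (i)} If $\cf\vk>\aleph_0$, the maximal normal subgroups of $\Gamma$
are precisely the groups $\LL p$, $p\in\Pri$.

{\rm (ii)} If $\cf\vk=\aleph_0$, they are precisely the groups $\LL\cF$,
where $\cF$ is an ultrafilter on $\Pri$, principal or not.

In each case the groups listed are pairwise distinct.
\end{Th}

\begin{proof}
Every proper normal subgroup lies in a group on the list. In case (ii)
this is Lemma \ref{ultra}. In case (i), Theorem \ref{ladder} puts it in
some $\LL m$ with $m\ne1$, and hence in some $\LL p$.

The groups on the list are proper and normal, so it remains to show that
none is contained in another. In case (i), $\tau^p$ lies in $\LL p$ but
not in $\LL q$ for a prime $q\ne p$. In case (ii), given ultrafilters
$\cF\ne\cG$, choose $P\in\cF\setminus\cG$. An automorphism $\f$ with
$\nu(\f)=P$, which exists by Lemma \ref{realize}, lies in $\LL\cF$ but
not in $\LL\cG$.
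\end{proof}

\begin{Rem}
\rm As observed in \cite{T}, the cofinality hypothesis in Theorem
\ref{ladder}(ii) is necessary. Indeed, let $\f$ be the automorphism
constructed in Lemma \ref{realize} for $P=\Pri$. Then $\nc(\f)$ lies in
every $\LL p$, so it contains no $\tau^m$ with $m\ge1$. On the other
hand, $\f\notin\LL0$ by Lemma \ref{test}. So $\nc(\f)$ satisfies no
ladder relation. $\triangle$
\end{Rem}

\end{document}
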